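\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Reconstruction of strong quantum noise from a single characteristic of an SIS detector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superconductor-insulator-superconductor (SIS) junction is a standard detector of non-symmetrized noise, but its current is converted into a spectrum with a single-photon formula that holds only for weak noise. We solve this inverse problem to all orders in the noise. For Gaussian noise in a damped circuit, with an emission band that ends below the gap frequency $2\Delta/h$, we prove that one DC characteristic determines the whole emission and absorption spectrum. The noise power and the impedance are arbitrary, and no reference curve is needed. The limit $2\Delta/h$ cannot be raised. For circuits whose step response stays below $h/4e^2$ we give an iteration that recovers the spectrum, at a rate independent of the noise power and with an explicit error bound.
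\end{abstract}

At frequencies above $k_BT/h$ the noise that a conductor emits differs from the noise that it can absorb, and a quantum detector can separate the two \cite{aguado}. Deblock, Onac, Gurevich and Kouwenhoven showed that the photon-assisted current of an SIS junction provides such a detector on a chip \cite{deblock}. They obtained the emission spectrum by expanding the current to first order in the noise and inverting the result numerically, using the curve measured without noise as a reference. Later experiments reached the absorption side \cite{billangeon} and used resonant coupling circuits \cite{basset}, with the same first-order formula.

Beyond first order, the current is known for an arbitrary environment \cite{ingold,souquet,hubler}. The inverse problem has been treated for a single cavity mode. Souquet \textit{et al.} recover its photon exchange probabilities from the conductance and the finite-frequency noise of a normal junction \cite{souquet}. H\"ubler, Belzig and Cuevas read them from the current steps of an SIS junction, and obtain the coherences from the supercurrent \cite{hubler}. It is also known that a multiphoton distribution, once measured, can be reduced to a single-photon spectrum by taking the logarithm of its transform \cite{bondarenco}. For strong noise with a continuous spectrum, however, the current does not give this distribution directly. Several photons together can drive a quasiparticle against the bias, and only the difference between the forward and backward rates is measured. One function of $V>0$ must then supply two functions of $\omega>0$, the emission and the absorption. To our knowledge, it has not been established when this is possible.

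We show that it is possible at any noise power if the emission band ends below the gap frequency (section \ref{sec:unique}), and that it can fail for any band that extends beyond this frequency (section \ref{sec:above}). We then give a reconstruction with proved convergence and error bounds (section \ref{sec:extract}). The work is entirely analytical.

\section{Method}

We use the detector model of Ref.~\cite{deblock}: identical BCS electrodes at zero temperature, with only the quasiparticle current kept, to lowest order in the tunnel conductance $1/R_N$. We do not expand in the noise, and we keep both tunneling directions. We set $\hbar=e=1$, so that the resistance quantum is $R_K=2\pi$. The transform of a function $g$ is $\int dE\,g(E)e^{-iEt}$, taken as a distribution when necessary. Complex times are written $z=t-iy$ with $y\geq0$. The letter $C$ denotes constants that may change from line to line.

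The current is \cite{ingold,souquet,hubler}
\begin{equation}
I(V)=\int dE\,\left[P_+(E)F(V-E)-P_-(E)F(-V-E)\right].
\label{current}
\end{equation}
Here $F=(n*n)/R_N$ is the bare forward rate, with $n(E)=E/\sqrt{E^2-\Delta^2}$ for $E>\Delta$ and $n(E)=0$ otherwise. The probabilities $P_\pm$ have the transforms
$\langle e^{\pm i\varphi(t)}e^{\mp i\varphi(0)}\rangle=e^{J_\pm(t)}$,
where $\dot\varphi=\delta V$ is the voltage fluctuation across the detector.

The quantity to be measured is
$S_V(\omega)=(2\pi)^{-1}\int dt\,e^{i\omega t}\langle\delta V(t)\delta V(0)\rangle$.
It describes emission by the environment for $\omega<0$ and absorption for $\omega>0$, and it may contain sharp lines. The Kubo formula reads $S_V(\omega)-S_V(-\omega)=\omega\Re Z_e(\omega)/\pi$, where $Z_e$ is the impedance seen by the detector. We assume that $S_V/(1+|\omega|)$ and $\Re Z_e$ are integrable, the high-frequency cutoff being provided by the junction capacitance. For stationary Gaussian noise one has $J_+=J_-=J$, with
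\begin{equation}
J(t)=\int d\omega\,S_V(\omega)\,\frac{e^{-i\omega t}-1+i\omega t}{\omega^2}-iE_ct,
\qquad E_c=\frac1\pi\int_0^\infty d\omega\,\Re Z_e(\omega).
\label{J}
\end{equation}
This is the usual expression $\int d\omega\,S_V(e^{-i\omega t}-1)/\omega^2$, written so that it converges at $\omega=0$. The function $J$ is continuously differentiable and $J(0)=0$. The laws $P_\pm$ have a finite first moment, so the integral (\ref{current}) converges.

The imaginary part of $J$ depends only on the impedance:
\begin{equation}
\Im J(t)=-\pi\,\frac{r(t)}{R_K},\qquad
r(t)=\frac2\pi\int_0^\infty d\omega\,\Re Z_e(\omega)\,\frac{\sin\omega t}{\omega}.
\label{step}
\end{equation}
For $t>0$, $r(t)$ is the voltage produced by a unit step of current. We call the environment \textit{damped} if $r(t)$ has a finite limit as $t\to\infty$. This holds for every stable lumped circuit with a finite DC resistance and no lossless resonance.

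We say that the \textit{emission is limited to} $\Omega\geq0$ if $S_V(\omega)=0$ for $\omega<-\Omega$. This does not restrict the absorption, or the energy that several photons can supply together. For $\omega\geq-\Omega$ we have
$|e^{-i\omega z}-1+i\omega z|\leq e^{\Omega y}\min(|\omega z|^2,2|\omega z|)$.
Hence $J$ extends analytically to the lower half-plane, continuously up to the real axis, and
\begin{equation}
|J(z)|\leq C\,|z|\,(1+|z|)\,e^{\Omega y}.
\label{Jbound}
\end{equation}

We now turn to the detector. The transform of $n$ is $\Delta K_1(i\Delta z)$, where $K_1$ is the modified Bessel function. With the standard integral for $K_1$ \cite{watson}, the transform of $R_NF''$ is therefore
\begin{equation}
A(z)=[sK_1(s)]^2=e^{-2s}\left[\int_0^\infty du\,e^{-u}\sqrt{u(u+2s)}\right]^2,
\qquad s=i\Delta z .
\label{A}
\end{equation}
Since $\Re s\geq0$, we have $\Re\sqrt{u(u+2s)}\geq u$ and $\Re\sqrt{1+u/2s}\geq1$. These give two lower bounds on the integral, and the Cauchy--Schwarz inequality gives an upper bound:
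\begin{equation}
\max\left(1,\frac{\pi\Delta|z|}{2}\right)\leq|A(z)|\,e^{2\Delta y}\leq2\,(1+\Delta|z|).
\label{Abound}
\end{equation}
The same integral gives $A=(\pi s/2)\,e^{-2s}[1+o(1)]$ at large $|s|$.

Let $D(t)$ be the transform of $d^2I/dV^2$. Reversing the sign of $t$ conjugates both $A$ and $J_\pm$, so eq.~(\ref{current}) becomes
\begin{equation}
R_ND(t)=A(t)e^{J_+(t)}-\overline{A(t)e^{J_-(t)}}.
\label{data}
\end{equation}
For Gaussian noise and $t\neq0$ this can be written in terms of the differential conductance:
\begin{equation}
Y(t)\equiv\int_0^\infty dV\left(R_N\frac{dI}{dV}-1\right)\cos Vt
=\frac{\Im\left[A(t)e^{J(t)}\right]}{t}.
\label{Y}
\end{equation}
At each time, the measurement thus gives one real equation for the complex number $J(t)$. The missing information will come from the product $AJ$, which decays exponentially in the lower half-plane when $\Omega<2\Delta$.

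\section{Determination of the spectrum by one characteristic}
\label{sec:unique}

We first establish a property of exponentially decaying analytic functions. Let $f_+$ and $f_-$ be analytic in the lower half-plane and continuous up to the real axis. Suppose that, for some $\gamma>0$, $m\geq0$ and $T\geq1$,
\begin{equation}
|f_\pm(z)|\leq C(1+|z|)^me^{-\gamma y},
\qquad
e^{\beta(t)}f_+(t)=\overline{f_-(t)}\quad\text{for }t\geq T,
\label{RH}
\end{equation}
where $\beta$ is bounded and continuously differentiable. \textit{Then $f_+=f_-=0$.}

To prove this, we remove the factor $e^\beta$ with a Cauchy integral, as in the classical Riemann--Hilbert problem:
\[
L(z)=\frac1{2\pi i}\int_T^\infty d\tau\,\beta(\tau)\left(\frac1{\tau-z}-\frac1\tau\right).
\]
By the Plemelj formula \cite{musk}, $L$ is continuous up to either side of $(T,\infty)$, and $L(t+i0)-L(t-i0)=\beta(t)$. Define $G(z)=f_+(z)e^{-L(z)}$ below the real axis and $G(z)=\overline{f_-(\bar z)}\,e^{-L(z)}$ above it. By (\ref{RH}) the two boundary values agree on $(T,\infty)$. Morera's theorem then shows that $G$ is analytic in the whole half-plane $\Re z>T$.

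Splitting the integral for $L$ at $\tau=2|z|$ gives, in this half-plane,
\[
|L(z)|\leq\frac{\sup|\beta|}{2\pi}\left[1+\ln(2|z|)+2\ln\left(1+\frac{4|z|}{|\Im z|}\right)\right].
\]
There is therefore an integer $M$ such that
\[
\ln|G(z)|\leq C+M\ln|z|-\gamma|\Im z|+C\max\left(0,\ln\frac1{|\Im z|}\right).
\]
The function $\ln|G|$ is subharmonic, so it is at most its mean over a disc of radius one. The mean of the last term is bounded, and we obtain
\[
|z^{-M}G(z)|\leq Ce^{-\gamma|\Im z|}\qquad\text{for }\Re z\geq T+2 .
\]
A bounded analytic function $g\not\equiv0$ in a half-plane satisfies $\int dx\,\ln|g|/(1+x^2)>-\infty$, where $x$ runs along the boundary \cite{koosis}. For $g=z^{-M}G$ on the line $\Re z=T+2$, this integral is $-\infty$. Hence $G=0$, and $f_\pm=0$ by analytic continuation.

Now consider two detectors, with parameters $(\Delta_1,R_1)$ and $(\Delta_2,R_2)$, in damped Gaussian environments whose emission is limited to $\Omega_j<2\Delta_j$. Suppose that they have the same characteristic, and hence the same $D(t)$.

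The gaps must be equal. By eqs.~(\ref{step}) and (\ref{data}) and the asymptotic form of $A$, the real function $D(t)/i$ has the sign of
\[
\cos\left[2\Delta_jt+\pi r_j(\infty)/R_K+o(1)\right]\qquad(t\to\infty),
\]
whatever the noise power. The long-time average of $e^{i\lambda t}\operatorname{sgn}[D(t)/i]$ is thus that of a square wave. It vanishes for $0<\lambda<2\Delta_j$ and does not vanish for $\lambda=2\Delta_j$. So $\Delta_1=\Delta_2=\Delta$, and we put $\gamma=2\Delta-\max(\Omega_1,\Omega_2)>0$.

Next we compare the exponents. We keep the index $\pm$, which is redundant for Gaussian noise, because it will be useful below. Define
\[
a_\pm=J_{1,\pm}-\ln R_1-2\pi in_\pm,\qquad
b_\pm=J_{2,\pm}-\ln R_2,\qquad h_\pm=a_\pm-b_\pm .
\]
The imaginary parts have limits as $t\to\infty$. We can therefore choose the integers $n_\pm$ and a time $T\geq1$ such that $|\Im h_\pm(t)|\leq3\pi/2$ for $t\geq T$. This freedom is the reason why the impedance need not be small.

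For $h=a-b$ in the strip $|\Im h|<2\pi$ we have the identity
\begin{equation}
e^a-e^b=h\,\exp\left[\frac{a+b}2+\ell(h)\right],
\qquad \ell(h)=\ln\frac{\sinh(h/2)}{h/2}.
\label{ell}
\end{equation}
The function $\ell$ is analytic in this strip and real on the real axis. Its derivative $\frac12\coth(h/2)-1/h$ is bounded for $|\Im h|\leq3\pi/2$.

The equality of the two functions $D$ reads $A(e^{a_+}-e^{b_+})=\overline{A(e^{a_-}-e^{b_-})}$. By (\ref{ell}), this is the boundary condition in (\ref{RH}), with
\[
f_\pm=Ah_\pm,\qquad
\beta=\frac{(a_+-\bar a_-)+(b_+-\bar b_-)}2+\ell(h_+)-\ell(\bar h_-).
\]
The real parts of the exponents, which may be large or unbounded, cancel in $a_+-\bar a_-$ and in $b_+-\bar b_-$. These two differences are therefore bounded, and so is $h_+-\bar h_-$. Since $\ell'$ is bounded, $\beta$ is bounded. It is also continuously differentiable. Finally, eqs.~(\ref{Jbound}) and (\ref{Abound}) give the decay required in (\ref{RH}), with $m=3$.

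It follows that $Ah_\pm=0$ everywhere, and so $h_\pm=0$ by (\ref{Abound}). At $t=0$ this gives $R_1=R_2$ and $n_\pm=0$. Hence $J_1=J_2$. Since $-J''$ is the transform of $S_V$, the spectra coincide, and we have proved the following.

\medskip
\noindent\textbf{Result 1.} \textit{Among damped Gaussian environments whose emission is limited to some $\Omega<2\Delta$, the characteristic $I(V)$ determines $\Delta$, $R_N$ and the spectrum $S_V(\omega)$ at all positive and negative frequencies. No bound on the noise power or on the impedance is required.}
\medskip

By the Kubo formula, the same curve determines $\Re Z_e(\omega)$ while the source is operating. The gap is essential here. A normal junction has $A=1$, and eq.~(\ref{Y}) then gives $Y=0$ for every symmetric spectrum.

The proof extends beyond Gaussian noise. Once the gaps were known to be equal, it used only eq.~(\ref{data}) and three properties:
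\begin{itemize}
\item the $J_\pm$ are continuously differentiable, and have analytic extensions obeying (\ref{Jbound}) with $\Omega<2\Delta$;
\item the $\Im J_\pm(t)$ have finite limits as $t\to\infty$;
\item $\Re(J_+-J_-)$ is bounded.
\end{itemize}
\textit{Within this class, and for a given gap, the characteristic at both polarities determines $R_N$, $J_+$ and $J_-$.}

This addresses the third cumulant, which Ref.~\cite{deblock} identifies as a possible source of error and which is known to make a characteristic asymmetric \cite{heikkila}. Take a stationary phase of zero mean, with decaying correlations and finite $\langle\varphi^4\rangle$ and $\langle\delta V^2\rangle$. If the cumulant expansion is stopped at third order, then $J_\pm=J\pm J_3$ with
\[
J_3(t)=\tfrac i2\left\langle\varphi^2(t)\varphi(0)-\varphi(t)\varphi^2(0)\right\rangle .
\]
By the Cauchy--Schwarz inequality, the cross spectrum of $\varphi$ and $\varphi^2$ has finite weight and a finite first moment, and it vanishes on any interval where the spectrum of $\varphi$ does. Adding $\pm J_3$ therefore preserves the three properties. In this truncated model the curve determines $S_V$ and $J_3$ separately.

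\section{Emission above the gap frequency}
\label{sec:above}

A photon of energy larger than $2\Delta$ still changes the current, so one might hope to widen the band in Result 1. We now construct two environments which show that this is impossible. We take $\Delta=1$, fix $\Omega>2$ and $c>0$, and set
\[
J_0(t)=c\int_0^\infty d\omega\,\frac{e^{-i\omega t}-1}{(1+\omega)^3},
\qquad
h(t)=\kappa\,\frac{t^4p(t)\,e^{-J_0(t)}}{A(t)} .
\]
Here $\kappa>0$ is small, and $p$ is the transform of a nonzero, real, even, smooth function supported in $|\omega|\leq\Omega-2$. On the real axis $p$ is real and decreases rapidly, together with its derivatives. In the lower half-plane, $|p(z)|\leq C_j(1+|z|)^{-j}e^{(\Omega-2)y}$ for every $j$.

Let $\rho(\omega)$ and $\sigma(\omega)$ be the functions whose transforms are $h$ and $\ell(h)$. They are real because $h(-t)=\overline{h(t)}$, and $\int\rho\,d\omega=h(0)=0$. Since $J_0$ is bounded in the lower half-plane, eq.~(\ref{Abound}) gives $|h(z)|\leq C(1+|z|)^{-2}e^{\Omega y}$. Closing the Fourier integral in that half-plane shows that $\rho(\omega)=0$ for $\omega<-\Omega$.

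We also need the decay of $\rho$ and $\sigma$. Integration by parts in $\omega$ shows that each $(t\partial_t)^jJ_0$ is bounded. Equations (\ref{A}) and (\ref{Abound}), with $|2s/(u+2s)|\leq1$, show that each $(t\partial_t)^j(1/A)$ is bounded by a polynomial in $|t|$. Because of the factor $t^4p(t)$, the function $h$ and its first three derivatives are continuous, rapidly decreasing and of order $\kappa$. The same bounds hold for $\ell(h)$ when $\kappa$ is small, since $\ell$ is analytic near zero and $\ell(0)=0$. Thus
\begin{equation}
|\rho(\omega)|+|\sigma(\omega)|\leq C\kappa\,(1+|\omega|)^{-3}.
\label{tails}
\end{equation}

With $\Theta$ the unit step, define two spectra by
\begin{equation}
\frac{S_{1,2}(\omega)}{\omega^2}
=c\,\Theta(\Omega-|\omega|)
+\left[\frac c{(1+\omega)^3}-\sigma(\omega)+\sigma(-\omega)\right]\Theta(\omega)
\pm\frac{\rho(\omega)}2 .
\label{pair}
\end{equation}
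Both vanish for $\omega<-\Omega$. For small $\kappa$, eq.~(\ref{tails}) gives $S_j(\omega)>S_j(-\omega)\geq0$ at every $\omega>0$. Each spectrum is therefore that of a Gaussian bath of oscillators, with $\Re Z_e>0$ and occupation numbers $S_j(-\omega)/[S_j(\omega)-S_j(-\omega)]$. Both baths are damped, by the Riemann--Lebesgue lemma. Moreover $\sup|J_j|$ is of order $c$, which is as small as we wish.

The exponents have the form $J_{1,2}=J_0+B\pm h/2$. The symmetric first term of (\ref{pair}) contributes only to $\Re B$, while
\[
\Im B(t)=\int_0^\infty d\omega\,[\sigma(\omega)-\sigma(-\omega)]\sin\omega t=-\Im\ell(h(t)).
\]
Equation (\ref{ell}) now gives
\[
A\left(e^{J_1}-e^{J_2}\right)=\kappa\,t^4p(t)\,e^{B+\ell(h)},
\]
which is real. By eq.~(\ref{data}) the two currents have the same second derivative. They are odd and have the same slope $1/R_N$ at infinity, so they are equal.

The two emission spectra are different. Otherwise $\rho$ would vanish for $\omega<0$, and $h$ would be bounded in the lower half-plane. The function $f_+=f_-=Ae^{J_0}h$ would then satisfy (\ref{RH}) with $\beta=0$, although it equals $\kappa t^4p(t)\not\equiv0$ on the real axis.

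\medskip
\noindent\textbf{Result 2.} \textit{For every $\Omega>2\Delta$ there are two passive, damped Gaussian environments, with emission limited to $\Omega$, that have different emission spectra and give exactly the same $I(V)$. Their noise and their step response can be arbitrarily small.}
\medskip

When the impedance is not known independently, the gap frequency is therefore a limit of the measurement itself, whatever method is used to analyze the curve.

\section{Extraction of the spectrum from a measured curve}
\label{sec:extract}

We now give a reconstruction for Gaussian noise, with $\Delta$ and $R_N$ known. We assume a bound on the step response, which by eq.~(\ref{step}) can be written
\begin{equation}
|\Im J(t)|=\frac{\pi|r(t)|}{R_K}\leq\theta<\frac\pi4 ,
\qquad k\equiv\tan\theta<1 .
\label{theta}
\end{equation}
This means that $|r(t)|$ stays below $R_K/4\simeq6.45$~k$\Omega$. Damping is not needed in this section. We also take a continuous upper bound $U(t)\geq|\Re J(t)|$ with $U(t)\leq C(1+t^2)$. Such a bound always exists by eq.~(\ref{J}), and it may be arbitrarily large. The data are a continuous estimate $\widetilde Y$ of the transform (\ref{Y}) and a continuous error bar $\varepsilon$, with $|\widetilde Y(t)-Y(t)|\leq\varepsilon(t)$.

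Choose a working band $0<\Omega<2\Delta$ and put $\gamma=2\Delta-\Omega$. A real source may have some emission outside this band, for instance a thermal tail. We allow for it and denote its contribution by
\[
J_{\rm out}(t)=\int_{\omega<-\Omega}d\omega\,S_V(\omega)\,\frac{e^{-i\omega t}-1}{\omega^2}.
\]

To work with square-integrable functions we introduce the window
\[
w(t)=\left[\frac{6(x-\sin x)}{x^3}\right]^2,\qquad x=\frac{\gamma t}2 .
\]
The bracket is the transform of the probability density proportional to $(1-2|\omega|/\gamma)^2$ on $|\omega|\leq\gamma/2$. Hence $w$ is the transform of a probability density $W$ supported in $[-\gamma,\gamma]$. It is strictly positive on the real axis, and $|w(z)|\leq C(1+|z|)^{-4}e^{\gamma y}$. Our unknown will be
\[
f(t)=q(t)J(t),\qquad q(t)=\frac{w(t)A(t)}t ,
\]
and eq.~(\ref{Y}) becomes $\Im(qe^J)=wY$.

Let $\|\cdot\|$ be the norm of $L^2(dt)$. Let $\mathcal H$ be the subspace of transforms of functions supported in $\omega\geq0$, and $\Pi$ the orthogonal projection onto it. A function $g\in\mathcal H$ is orthogonal to $\bar g$, so that
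\begin{equation}
\|\Re g\|=\|\Im g\|=\|g\|/\sqrt2 .
\label{iso}
\end{equation}
For any real $v\in L^2$, the function $2i\Pi v$ lies in $\mathcal H$ and has imaginary part $v$.

The function $J-J_{\rm out}$ obeys (\ref{Jbound}). With (\ref{Abound}) and the bound on $w$, this shows that $q\,(J-J_{\rm out})$ is analytic and at most $C(1+|z|)^{-2}$ in the lower half-plane. Closing the Fourier integral there gives
\begin{equation}
f-qJ_{\rm out}\in\mathcal H .
\label{inH}
\end{equation}
The term $qJ_{\rm out}$ is square integrable, because $|J_{\rm out}(t)|\leq C\min(1,|t|)$.

The reconstruction alternates between this linear constraint and the measured one. For each $t\neq0$, the values of $J(t)$ compatible with the data form the compact set
\[
\mathcal C_t=\left\{\zeta:\ |\Re\zeta|\leq U(t),\quad|\Im\zeta|\leq\theta,\quad
\left|\frac{\Im[A(t)e^\zeta]}t-\widetilde Y(t)\right|\leq\varepsilon(t)\right\},
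\]
which contains the true value. For real $x$ define
\begin{equation}
\Lambda_t(x)=\min_{\zeta\in\mathcal C_t}\Big\{\Im[q(t)\zeta]+k\,\big|x-\Re[q(t)\zeta]\big|\Big\}.
\label{Lambda}
\end{equation}
This function is computed from the data, separately at each time. It is lower semicontinuous in $(t,x)$, and hence measurable. The iteration is
\begin{equation}
f_0=0,\qquad f_{n+1}=2i\,\Pi\left[\Lambda_t\big(\Re f_n(t)\big)\right].
\label{iter}
\end{equation}
The scheme adapts Theodorsen's method of conformal mapping \cite{theodorsen}, which is also used for nonlinear Riemann--Hilbert problems \cite{wegert}. Equation (\ref{Lambda}) is McShane's formula for extending a Lipschitz function \cite{mcshane}. The point specific to the detector is that the Lipschitz constant depends only on the impedance, as we now show.

Fix $t$ and $\zeta\in\mathcal C_t$, and put $d=q\zeta-f$. Then
\[
q\,(e^\zeta-e^J)=d\,\Phi,\qquad \Phi=\int_0^1d\lambda\,e^{J+\lambda(\zeta-J)} .
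\]
The integrand has modulus at least $e^{-U}$ and argument between $-\theta$ and $\theta$. Therefore $\Re\Phi\geq e^{-U}\cos\theta$ and $|\Im\Phi|\leq k\Re\Phi$. Both $\zeta$ and $J$ belong to $\mathcal C_t$, so
\[
|\Re\Phi\,\Im d+\Im\Phi\,\Re d|=|\Im(d\,\Phi)|\leq2w\varepsilon .
\]
We divide by $\Re\Phi$, and also use the direct bound $|d|\leq2|q|(U+\theta)$. This gives
\begin{equation}
|\Im d|\leq k|\Re d|+\eta,\qquad
\eta(t)=2\min\left\{\frac{w\,\varepsilon\,e^{U}}{\cos\theta},\ |q|\,(U+\theta)\right\}.
\label{cone}
\end{equation}
The function $\eta$ is square integrable, because the first entry is bounded near $t=0$ and the second is $O(t^{-2})$ at infinity.

Choosing $\zeta=J$ in (\ref{Lambda}) gives $\Lambda_t(x)\leq\Im f+k|x-\Re f|$. For any $\zeta\in\mathcal C_t$, the expression being minimized equals $\Im f+\Im d+k|x-\Re f-\Re d|$. By (\ref{cone}) and the triangle inequality, it is at least $\Im f-k|x-\Re f|-\eta$. Hence
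\begin{equation}
|\Lambda_t(x)-\Im f(t)|\leq k\,|x-\Re f(t)|+\eta(t).
\label{lip}
\end{equation}
In particular, every step of (\ref{iter}) is well defined in $L^2$.

It remains to sum the errors. Put $u=(1-\Pi)f$. Then $\bar u\in\mathcal H$, and $\|u\|\leq\|qJ_{\rm out}\|$ by (\ref{inH}). The function $f^\sharp=f-2\Re u=\Pi f-\bar u$ lies in $\mathcal H$ and has the same imaginary part as $f$. By (\ref{iso}), its distance from $f$ is $\mu=\sqrt2\,\|u\|$. Let $e_n=\|\Im(f_n-f)\|$. Applying (\ref{iso}) to $f_n-f^\sharp$ gives
\[
\|\Re(f_n-f)\|\leq e_n+\mu,\qquad\|f_n-f\|\leq\sqrt2\,e_n+\mu .
\]
Equation (\ref{lip}) then yields $e_{n+1}\leq k(e_n+\mu)+\|\eta\|$, with $e_0\leq\|f\|$. Summing the geometric series, and using $\sqrt2\,k+1-k\leq\sqrt2$, we arrive at the following.

\medskip
\noindent\textbf{Result 3.} \textit{Under the condition (\ref{theta}), for Gaussian noise of any power, the iteration (\ref{iter}) satisfies}
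\begin{equation}
\|f_n-f\|\leq\sqrt2\,k^n\|f\|+\frac{\sqrt2\,\|\eta\|+2\,\|qJ_{\rm out}\|}{1-k},
\qquad k=\tan\theta .
\label{bound}
\end{equation}
\textit{For exact data and emission limited to $\Omega$, it converges geometrically to $f=qJ$.}
\medskip

Since $q$ has no zero on the real axis, the limit gives $J$, and hence $S_V$, with no loss of resolution. After a finite number of steps the spectrum is estimated by
\[
\nu_n(\omega)=\frac1{2\pi}\int dt\,e^{i\omega t}\,\frac{t\,f_n(t)}{A(t)} .
\]
Indeed $tf/A=wJ$, whose inverse transform equals $W*(S_V/\omega^2)$ for $|\omega|>\gamma$. Parseval's identity and eq.~(\ref{Abound}) give
\begin{equation}
\int_{|\omega|>\gamma}d\omega\,\left|\nu_n-W*\frac{S_V}{\omega^2}\right|^2
\leq\frac{2}{\pi^3\Delta^2}\,\|f_n-f\|^2 .
\end{equation}
This controls the emission and the absorption together, at the resolution $\gamma$.

The noise power does not affect the rate $k$, but it does affect the precision required of the data. If $N=\int d\omega\,S_V/\omega^2$ is finite, one may take $U=2N$, and then $\|\eta\|\leq2e^{2N}\|w\varepsilon\|/\cos\theta$. The measurement term in (\ref{bound}) is thus at most linear in the error bars for every $N$, whereas the single-photon expansion assumes $N\ll1$. An exponential factor cannot be avoided, because adding classical noise multiplies the signal (\ref{Y}) by the corresponding $e^{\Re J}$. If $N$ is infinite, as for an ohmic circuit, dominated convergence in (\ref{cone}) still gives $\|\eta\|\to0$ when $\varepsilon\to0$ uniformly on bounded intervals.

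As an example, take a network of resistors and capacitors, the type of coupling circuit used in Ref.~\cite{deblock}. Its step response rises monotonically to the DC resistance $R$, so one can take $\theta=\pi R/R_K$. For $R=4$~k$\Omega$ this gives $k\simeq0.53$. Each step then reduces the first term of (\ref{bound}) by almost a factor of two, however strong the noise.

Larger impedances can be treated if a rough model of the circuit is available. Suppose that a passive model has a step response $r_0$ with $\sup|r-r_0|<R_K/4$, and let $J_{\rm ref}$ be its exponent at zero temperature. Then $|e^{J_{\rm ref}}|\leq1$ in the lower half-plane. The derivation of (\ref{bound}) did not use the positivity of $S_V$, so it applies with $A$ replaced by $Ae^{J_{\rm ref}}$ and $J$ by $J-J_{\rm ref}$.

\section{Conclusion}

The SIS spectrum analyzer does not require weak noise. For Gaussian noise in a damped circuit, with an emission band ending below $2\Delta/h$, one DC curve determines the emission and absorption spectra at any power and any impedance. This fails for every band that extends beyond $2\Delta/h$. We have not settled the case of a band ending exactly at that frequency. When the step response is known to within $R_K/4$, the spectrum follows from an iteration whose rate is independent of the noise power.

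These statements concern an ideal BCS junction at lowest order in tunneling. A finite bias range, thermal quasiparticles and subgap leakage must be included in the error bar $\varepsilon$. As in Ref.~\cite{deblock}, converting the voltage noise at the detector into the current noise of a device still requires the transimpedance of the coupling circuit.

\end{document}
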